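\documentclass[reqno]{amsart}
\usepackage[a4paper,hmarginratio=1:1]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Thick}{Thick}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\colim}{colim}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
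\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\mm}{/\!\!/}

\title{Stratification for all spaces with Noetherian mod $p$ cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a connected space with Noetherian mod $p$ cohomology. Barthel, Castellana, Heard, and Valenzuela showed that, for $p$-good $X$, the category of modules over $C^*(X;\F_p)$ is stratified exactly when $X$ satisfies an analogue of Chouinard's theorem. They also established stratification for $H$-spaces and for Kac--Moody groups. We obtain these results from one short argument, which shows that stratification and Chouinard's condition both hold for every such $X$. The argument treats one prime ideal at a time and rests on the algebraic form of Borel's localization theorem.
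\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection*{Background and motivation}

Let $R$ be a commutative ring spectrum with Noetherian homotopy ring. If $\Mod_R$ is stratified in the sense of Benson, Iyengar, and Krause \cite{BIK11a}, then its localizing subcategories correspond to the sets of homogeneous primes of $\pi_*R$, and the telescope conjecture holds in it. Stratification was proved for the mod $p$ cochains on $BG$ in \cite{BIK11b,BIK11c} when $G$ is finite, and by Benson and Greenlees \cite{BG} when $G$ is a compact Lie group.

Barthel, Castellana, Heard, and Valenzuela \cite{BCHV} asked how far this extends among spaces $X$ with Noetherian mod $p$ cohomology. From Lannes' theory they obtained a map
\[
\rho_X\colon C^*(X)\longrightarrow \prod_{(E,\varphi)\in\cE(X)}C^*(BE),
\]
where the indices play the role of the elementary abelian $p$-subgroups of $X$. The space $X$ satisfies \emph{Chouinard's condition} if induction and coinduction along $\rho_X$ are conservative. Their main general result \cite[Theorem C]{BCHV} is that, for $X$ connected and $p$-good, this condition is equivalent to the stratification of $\Mod_{C^*(X)}$. They verified the condition for $H$-spaces, using the structure theory of such spaces, and treated Kac--Moody groups separately, using actions on finite equivariant complexes.

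Costratification was later added to the list of equivalent conditions \cite[\S 20]{BCHS}, and Barthel, Heard, Sanders, and Zou \cite{BHSZ} developed a general theory of descent for stratification. Castellana and G\'omez \cite{CG} have recently settled the case of $p$-local compact groups and of several classes of discrete groups. These treatments of cochains combine two separate inputs: a Chouinard-type theorem, proved for one class of spaces at a time, and a strong form of Quillen stratification, which compares the different primes lying over a given prime of $H^*(X)$.

\subsection*{Main results}

We show that neither input has to be supplied in advance.

\begin{thma}
Let $X$ be a connected space with Noetherian mod $p$ cohomology. Then $\Mod_{C^*(X)}$ is stratified and $X$ satisfies Chouinard's condition.
\end{thma}

In particular the two conditions are equivalent, which is \cite[Theorem C]{BCHV}, and $p$-goodness is not needed. The results on Kac--Moody groups and $H$-spaces \cite[Theorems A, B, and E]{BCHV} are special cases. As far as we know, the unconditional statement is new.

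Both halves of Theorem A follow at once from a local statement. Write $K(\fp)$ for a Koszul object at a prime $\fp$, and $e_E$ for the product of the Bocksteins of the non-zero classes in $H^1(BE)$.

\begin{thmb}
Let $X$ be as above, let $(E,\varphi)\in\cE(X)$, and let $\fq$ be a prime of $H^*(BE)$ not containing $e_E$. Then $K(\varphi^{-1}\fq)$ lies in the localizing subcategory of $\Mod_{C^*(X)}$ generated by $K(\fq)$.
\end{thmb}

\subsection*{Outline of the methods}

Put $R=C^*(X)$ and $S=C^*(BE)$, and let $B$ be the cochains on the component of $\varphi$ in $\map(BE,X)$, taken in a pro-$p$ sense. The map $R\to S$ factors as
\[
R\longrightarrow S\otimes R\longrightarrow S\otimes B\longrightarrow S .
\]
The conclusion of Theorem B is stable under composition, and each of these three maps satisfies it for a simple reason. Up to nilpotents, the first adjoins polynomial variables. The second induces an isomorphism of completed local rings. The third is the augmentation of a connected algebra.

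The claim about the second map is Borel's localization theorem for the trivial action of $E$ on $X$. In the algebraic form we need, it is due to Dwyer and Wilkerson \cite{DW}, who used completed localizations of this kind to compute components of Lannes' functor $T$. The passage through $BE\times\map(BE,X)$ is suggested by the detection theorems of Henn, Lannes, and Schwartz \cite{HLS}, and our treatment of the first map by Duflot's depth theorem \cite{Du}. What we add is the observation that the localization theorem identifies Koszul objects, so that a single prime $\fq$ controls everything at $\varphi^{-1}\fq$.

As in \cite{BCHV}, we quote the elementary abelian case from Benson, Iyengar, and Krause. The remaining inputs are the basic facts about Koszul objects and results on unstable algebras and Lannes' theory, all stated below. We make no use of cosupport, base-change formulas for support, Quillen lifting, the strong form of Quillen stratification, or the structure of $H$-spaces. In particular, we neither use nor reprove the abstract criterion \cite[Theorem D]{BCHV}.

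\subsection*{Organization of the paper}

Section \ref{sec:descent} concerns ring spectra in general and contains one lemma for each of the three maps. Section \ref{sec:lannes} constructs the factorization and applies the localization theorem. Section \ref{sec:main} deduces Theorems A and B and lists examples.

\subsection*{Notation and conventions}

\begin{itemize}
\item We put $k=\F_p$. Cochains, cohomology, and undecorated tensor products are taken over $k$, and we identify $\pi_{-n}C^*(X)$ with $H^n(X)$.
\item The letter $E$ denotes an elementary abelian $p$-group, possibly trivial, and $H^*E=H^*(BE)$.
\item Elements, ideals, local rings, residue fields, and completions are understood in the graded sense. A commutative ring spectrum $A$ is Noetherian if $\pi_*A$ is.
\item $\Thick_A$ and $\Loc_A$ denote the thick and localizing subcategories of $\Mod_A$ generated by given objects. Restriction of scalars is left implicit.
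\end{itemize}

\section{Koszul objects and descent}\label{sec:descent}

After recalling the definition of stratification, we isolate a property of a map of ring spectra at a single prime under which minimality descends. We then verify it for three kinds of maps.

\subsection{Koszul objects and stratification}

Let $A$ be a Noetherian commutative ring spectrum and $\fa$ a prime of $\pi_*A$. The modules whose homotopy is $\fa$-local and $\fa$-power torsion form a localizing subcategory $\Gamma_\fa\Mod_A$. The category $\Mod_A$ is \emph{stratified} if each $\Gamma_\fa\Mod_A$ is \emph{minimal}, meaning that it is generated by any one of its non-zero objects.

For a finite sequence $x=(x_1,\dots,x_m)$ of elements of even degree, $M\mm x$ denotes the iterated cofiber of multiplication by the $x_i$ on $M$. Its homotopy is killed by a power of the ideal $(x)$. A \emph{Koszul object} at $\fa$ is a module
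\[
K(\fa)=A_\fa\mm x,
\]
where $x$ generates an ideal of $(\pi_*A)_\fa$ whose radical is the maximal ideal. The homotopy of $K(\fa)$ has finite length, and it is non-zero by Nakayama's lemma. If $x$ is defined over a smaller localization $A_1$ of $A$, and $\fa$ is the only prime of $\pi_*A_1$ containing $x$, then $A_1\mm x$ is already $\fa$-local and is thus a Koszul object at $\fa$.

We use the following standard facts; see \cite[\S 5]{BIK08} and \cite[\S\S 2--3 and Theorem 7.2]{BIK11a}.
\begin{enumerate}
\item[(K1)] Every Koszul object at $\fa$ generates $\Gamma_\fa\Mod_A$ as a localizing subcategory.
\item[(K2)] The objects $K(\fa)$, for all primes $\fa$, together generate $\Mod_A$.
\item[(K3)] If $M\in\Gamma_\fa\Mod_A$ is non-zero, then so is $K(\fa)\otimes_AM$.
\end{enumerate}
The base case of our argument is the following instance of \cite[Theorem 1.1]{BIK11c}.

\begin{thm}[Benson--Iyengar--Krause]\label{thm:bik}
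For an elementary abelian $p$-group $E$, the category $\Mod_{C^*(BE)}$ is stratified.
\end{thm}

\subsection{Descent at one prime}

\begin{defn}
Let $f\colon A\to A'$ be a map of Noetherian commutative ring spectra, $\fa'$ a prime of $\pi_*A'$, and $\fa$ its preimage in $\pi_*A$. We call $f$ \emph{generating at $\fa'$} if $K(\fa)\in\Loc_A(K(\fa'))$.
\end{defn}

By (K1), this does not depend on the choice of Koszul objects. Restriction of scalars preserves sums and cofibers, so a composite of maps that are generating at corresponding primes is again generating. The next argument is of a kind familiar from \cite{BIK11b,BHSZ}.

\begin{prop}\label{prop:descent}
If $f\colon A\to A'$ is generating at $\fa'$ and $\Gamma_{\fa'}\Mod_{A'}$ is minimal, then $\Gamma_\fa\Mod_A$ is minimal.
\end{prop}

\begin{proof}
Let $M\in\Gamma_\fa\Mod_A$ be non-zero. Since $K(\fa)\in\Loc_A(K(\fa'))$, (K3) shows that $K(\fa')\otimes_AM$ is non-zero. This $A'$-module lies in $\Gamma_{\fa'}\Mod_{A'}$, and therefore generates it. Hence
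\[
K(\fa)\in\Loc_A(K(\fa'))\subseteq\Loc_A(K(\fa')\otimes_AM)\subseteq\Loc_A(M),
\]
and $M$ generates $\Gamma_\fa\Mod_A$ by (K1).
\end{proof}

\subsection{Three kinds of generating maps}

Throughout this subsection, $S=C^*(BE)$.

\begin{lem}\label{lem:poly}
Let $A$ be a Noetherian commutative $k$-algebra spectrum, and let $\fa'$ be a prime of $\pi_*(S\otimes A)$ with preimage $\fa$ in $\pi_*A$. If the residue field $\kappa'$ at $\fa'$ is finite over the residue field $\kappa$ at $\fa$, then $A\to S\otimes A$ is generating at $\fa'$.
\end{lem}

\begin{proof}
Let $t_1,\dots,t_r$ be the Bocksteins of a basis of $H^1E$, so that $H^*E$ is finite and free over $k[t]=k[t_1,\dots,t_r]$. Put $L=(\pi_*A)_\fa$. The $\kappa$-subalgebra $\kappa_i\subseteq\kappa'$ generated by $t_1,\dots,t_i$ is a domain finite over $\kappa$, hence a graded field. Choose $g_i\in L[t_1,\dots,t_i]$, homogeneous and monic in $t_i$, lifting the minimal polynomial of $t_i$ over $\kappa_{i-1}$.

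As the $g_i$ are monic, $g=(g_1,\dots,g_r)$ is a regular sequence in $H^*E\otimes L$, and the quotient is a non-zero finite free $L$-module. So $(S\otimes A_\fa)\mm g$ is, as an $A$-module, a non-zero finite sum of shifts of $A_\fa$. If $K(\fa)=A_\fa\mm x$, it follows that
\[
N=(S\otimes A_\fa)\mm(g,x)
\]
is a non-zero finite sum of shifts of $K(\fa)$.

It remains to see that $N$ is a Koszul object at $\fa'$, that is, that $\fa'$ is the only prime of $H^*E\otimes L$ containing $(g,x)$. Such a prime corresponds to a prime of $H^*E\otimes\kappa$ containing $g$. Its intersection with $\kappa[t]$ is $(g)$, because $\kappa[t]/(g)=\kappa_r$ is a graded field. This determines the prime, since the $p$th power of every homogeneous element of $H^*E\otimes\kappa$ lies in $\kappa[t]$.
\end{proof}

\begin{lem}\label{lem:formal}
Let $f\colon A\to A'$ be a map of Noetherian commutative ring spectra, and let $(L,\fm)\to(L',\fm')$ be the induced map of local rings at a prime $\fa'$ and its preimage $\fa$. If $L/\fm^n\to L'/\fm'^n$ is an isomorphism for all $n$, then $f$ is generating at $\fa'$.
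\end{lem}

\begin{proof}
The case $n=2$ and Nakayama's lemma give $\fm L'=\fm'$. Thus a sequence $x_1,\dots,x_m$ defining $K(\fa)$ also defines $K(\fa')$. Consider the maps
\[
\pi_*\bigl(A_\fa\mm(x_1,\dots,x_i)\bigr)\longrightarrow\pi_*\bigl(A'_{\fa'}\mm(x_1,\dots,x_i)\bigr),
\]
and complete the source at $\fm$ and the target at $\fm'$. For $i=0$ we obtain an isomorphism by hypothesis. Completion is exact on finitely generated modules, so by the five lemma and induction we obtain an isomorphism for every $i$. For $i=m$ both sides have finite length and are already complete. Hence $K(\fa)\simeq K(\fa')$ as $A$-modules.
\end{proof}

\begin{lem}\label{lem:aug}
Let $B\to k$ be an augmented Noetherian commutative $k$-algebra spectrum with $\pi_0B=k$ and $\pi_iB=0$ for $i>0$. Then $S\otimes B\to S$ is generating at every prime $\fq$ of $\pi_*S$.
\end{lem}

\begin{proof}
We first recall why a $B$-module $M$ with finite-dimensional homotopy lies in $\Thick_B(k)$; compare \cite[\S 3]{DGI}. Suppose that $M$ is non-zero and, after a shift, that its top homotopy group is $\pi_0M$. The cofiber $\bar B$ of $k\to B$ has homotopy in negative degrees. The bar construction filters the cofiber of $M\to k\otimes_BM$ with layers $\Sigma^s\bar B^{\otimes s}\otimes M$, $s\geq1$, and these have no homotopy in positive degrees. So $\pi_0M\to\pi_0(k\otimes_BM)$ is injective. By adjunction there is then a $B$-linear map $M\to k$ that is onto on $\pi_0$. The homotopy of its fiber has smaller dimension, and we conclude by induction.

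Now choose a sequence $z$ of elements of even degree generating the augmentation ideal of $\pi_*B$ up to radical, and write $K(\fq)=S_\fq\mm w$. The only prime of $\pi_*(S_\fq\otimes B)$ containing $(w,z)$ is the preimage of $\fq$. Thus $K(\fq)\otimes(B\mm z)$ is a Koszul object at this preimage. It lies in $\Thick_{S\otimes B}(K(\fq))$, because $B\mm z\in\Thick_B(k)$.
\end{proof}

\section{Lannes' theory and localization}\label{sec:lannes}

From now on $X$ is a connected space whose cohomology $H=H^*(X)$ is Noetherian, and $R=C^*(X)$. This section constructs $\rho_X$, factors each of its components into three maps, and analyzes the middle one.

\subsection{Rector's pairs}

Consider pairs $(E,\varphi)$ in which $\varphi\colon H\to H^*E$ is a map of unstable algebras over the Steenrod algebra that makes $H^*E$ a finite $H$-module. Let $\cE(X)$ be a set of representatives for their isomorphism classes. We need only the following part of the $F$-isomorphism theorem \cite{Re,BZ}.

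\begin{thm}[Rector, Broto--Zarati]\label{thm:rector}
The set $\cE(X)$ is finite, and the kernel of $H\to\prod_{\cE(X)}H^*E$ consists of nilpotent elements.
\end{thm}

Recall that $e_E=\prod_{0\neq\lambda\in H^1E}\beta\lambda$. For the trivial group this product is $1$.

\begin{lem}\label{lem:origin}
Every prime $\fp$ of $H$ has the form $\varphi^{-1}\fq$, where $(E,\varphi)\in\cE(X)$ and $\fq$ is a prime of $H^*E$ not containing $e_E$.
\end{lem}

\begin{proof}
The map in Theorem \ref{thm:rector} is finite with nilpotent kernel. By lying over, $\fp=\varphi^{-1}\fq$ for some $(E,\varphi)$ and $\fq$; take $E$ of least possible rank. Suppose that $\beta\lambda\in\fq$ with $\lambda\neq0$. Then $\lambda\in\fq$, since $\lambda^2$ is $0$ or $\beta\lambda$. So $\fq$ comes from a prime of $H^*E/(\lambda,\beta\lambda)=H^*(\ker\lambda)$, contrary to the choice of $E$.
\end{proof}

\subsection{The factorization}

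Let $X_s$ be the $s$th Postnikov section of the $s$th stage of the Bousfield--Kan tower of $X$. Since $H$ is of finite type, $X_s$ has finitely many non-trivial homotopy groups, all of them finite $p$-groups. The homotopy limit of the tower $(X_s)$ is the $p$-completion $X^\wedge_p$, and $\colim_sH^*(X_s)\cong H$; see \cite[Chapters I and III]{BK}. In particular,
\[
R\simeq\colim_sC^*(X_s).
\]
Write $T_E$ for Lannes' functor, the left adjoint of $H^*E\otimes-$ on the category $\cU$ of unstable modules. The first part of the next theorem is \cite[Th\'eor\`eme 3.1.1]{La}; for the second, see \cite{DS} or \cite{Mo}.

\begin{thm}[Lannes, Dror Farjoun--Smith]\label{thm:lannes}
\leavevmode
\begin{enumerate}
\item Every map of unstable algebras $\varphi\colon H\to H^*E$ is induced by a map $BE\to X^\wedge_p$, which is unique up to homotopy.
\item For each $s$, evaluation induces an isomorphism of algebras $T_EH^*(X_s)\cong H^*(\map(BE,X_s))$.
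\end{enumerate}
\end{thm}

Fix $(E,\varphi)\in\cE(X)$ and put $S=C^*(BE)$. Part (1) provides compatible maps $\varphi_s\colon BE\to X_s$. In the colimit they induce a map $\rho^\varphi\colon R\to S$ realizing $\varphi$, and we let $\rho_X$ be the map with components $\rho^\varphi$. If $X$ is $p$-good, then $R\simeq C^*(X^\wedge_p)$ and this is the map defined in \cite{BCHV}.

Let $Y_s$ be the component of $\map(BE,X_s)$ containing $\varphi_s$, pointed by $\varphi_s$, and set
\[
B=\colim_sC^*(Y_s).
\]
This is a commutative $k$-algebra with $\pi_0B=k$ and $\pi_iB=0$ for $i>0$. The base points give an augmentation $\epsilon\colon B\to k$, and we write $\fb\subset\pi_*B$ for the augmentation ideal. Taking cochains on
\[
X_s\longleftarrow BE\times X_s\xleftarrow{\ (\mathrm{pr},\,\mathrm{ev})\ }BE\times Y_s\longleftarrow BE\times\{\varphi_s\},
\]
and using the K\"unneth equivalence, we obtain in the colimit a factorization of $\rho^\varphi$ as
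\begin{equation}\label{eq:factor}
R\xrightarrow{\ \iota\ }S\otimes R\xrightarrow{\ \theta\ }S\otimes B\xrightarrow{\ 1\otimes\epsilon\ }S.
\end{equation}

Since $T_E$ preserves colimits, part (2) identifies $T_EH$ with $\colim_sH^*(\map(BE,X_s))$. Let $\fn$ be the kernel of the map $T_EH\to k$ adjoint to $\varphi$, which is given by evaluation at the points $\varphi_s$. Passing to the components $Y_s$ only kills idempotents in $\fn$, so
\begin{equation}\label{eq:component}
T_EH/\fn^n\cong\pi_*B/\fb^n\qquad\text{for all }n\geq1.
\end{equation}

\subsection{The localization theorem}

Consider the category of unstable modules equipped with a compatible $H^*E$-module structure. The functor $H^*E\otimes-$ from $\cU$ to this category has a left adjoint $\Fix$, with unit $\eta_M\colon M\to H^*E\otimes\Fix M$. Composing adjunctions gives $\Fix(H^*E\otimes N)=T_EN$. In the next theorem, (1) is from \cite[Chapter 4]{La} and (2) is from \cite{DW}; see also \cite{LZ}.

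\begin{thm}[Lannes, Dwyer--Wilkerson]\label{thm:smith}
\leavevmode
\begin{enumerate}
\item The functor $\Fix$ is exact, and the natural map $\Fix(M\otimes_{H^*E}M')\to\Fix M\otimes\Fix M'$ is an isomorphism.
\item If $M$ is finitely generated over $H^*E$, then $\eta_M$ becomes an isomorphism after inverting $e_E$.
\end{enumerate}
\end{thm}

Let $J$ be the kernel of the map $H^*E\otimes H\to H^*E$ sending $u\otimes h$ to $u\varphi(h)$. The following is a version of the completed localization theorem of \cite{DW}, and we include its derivation.

\begin{prop}\label{prop:smith}
The algebra $\pi_*B$ is finitely generated, and for every $n\geq1$ the map $\theta$ induces an isomorphism
\[
\bigl((H^*E\otimes H)/J^n\bigr)[e_E^{-1}]\xrightarrow{\ \cong\ }H^*E[e_E^{-1}]\otimes(\pi_*B/\fb^n).
\]
\end{prop}

\begin{proof}
The functor $\Fix$ carries $H^*E\otimes H\to H^*E$ to the map $T_EH\to k$ adjoint to $\varphi$. By exactness, $\Fix J=\fn$. The ideal $J^n$ is the image of the multiplication map $J\otimes_{H^*E}\dots\otimes_{H^*E}J\to H^*E\otimes H$, so Theorem \ref{thm:smith}(1) gives $\Fix(J^n)=\fn^n$. For $M=(H^*E\otimes H)/J^n$ we conclude from \eqref{eq:component} that
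\[
\Fix M\cong\pi_*B/\fb^n.
\]
The unit $H\to H^*E\otimes T_EH$ is induced by evaluation, so $\eta_M$ is the map induced by $\theta$. As $H^*E\otimes H$ is Noetherian, each $J^i/J^{i+1}$ is finitely generated over $H^*E$, and hence so is $M$. Theorem \ref{thm:smith}(2) now gives the isomorphism.

Its source is finitely generated over $H^*E[e_E^{-1}]$, so taking $n=2$ shows that $\fb/\fb^2$ is finite-dimensional. A connected graded algebra with this property is finitely generated.
\end{proof}

\begin{ex}
Let $p=2$ and $X=BO(2)$, and let $E$ be generated by a reflection, with $H^*E=k[t]$. Then $H=k[w_1,w_2]$, while $\pi_*B=k[a,b]$ is the cohomology of the classifying space of the centralizer $O(1)\times O(1)$. The generators $w_1-t$ and $w_2$ of $J$ are sent by $\theta$ to $a+b$ and $(t+a)b$. Modulo $\fb^2$ this is a linear substitution with determinant $t$, which shows why $e_E=t^2$ must be inverted.
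\end{ex}

\section{Chouinard's condition and stratification}\label{sec:main}

We now apply the three lemmas of Section \ref{sec:descent} to the three maps in \eqref{eq:factor}.

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem B]
We have to show that $\rho^\varphi$ is generating at $\fq$. All rings in \eqref{eq:factor} are Noetherian by Proposition \ref{prop:smith}. Let $\fq''$, $\fq'$, and $\fp$ be the preimages of $\fq$ in the homotopy rings of $S\otimes B$, $S\otimes R$, and $R$, respectively.

The residue field at $\fq'$ is the residue field at $\fq$, which is finite over that at $\fp$ because $\varphi$ is finite. By Lemma \ref{lem:poly}, $\iota$ is generating at $\fq'$.

The primes $\fq'$ and $\fq''$ contain $J$ and $H^*E\otimes\fb$, respectively, and neither contains $e_E$. We may therefore localize the isomorphism of Proposition \ref{prop:smith} at these primes and then divide by the $n$th powers of the maximal ideals. This gives the hypothesis of Lemma \ref{lem:formal}, so $\theta$ is generating at $\fq''$.

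Finally, $1\otimes\epsilon$ is generating at $\fq$ by Lemma \ref{lem:aug}. Hence so is the composite $\rho^\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $\fp$ be a prime of $H$, and write $\fp=\varphi^{-1}\fq$ as in Lemma \ref{lem:origin}. By Theorem B, the map $\rho^\varphi\colon R\to C^*(BE)$ is generating at $\fq$. Theorem \ref{thm:bik} and Proposition \ref{prop:descent} show that $\Gamma_\fp\Mod_R$ is minimal. Thus $\Mod_R$ is stratified.

Let $P=\prod_{\cE(X)}C^*(BE)$. For each $\fp$ we have $K(\fp)\in\Loc_R(K(\fq))\subseteq\Loc_R(P)$, so $R\in\Loc_R(P)$ by (K2). For a fixed module $M$, the modules $N$ with $N\otimes_RM\simeq0$ form a localizing subcategory, as do those with $\Hom_R(N,M)\simeq0$. If either of these contains $P$, then it contains $R$, and $M\simeq0$. This is Chouinard's condition.
\end{proof}

\subsection{Examples}

\begin{ex}
For a Kac--Moody group $G$, and more generally for $G$ in the class $\mathcal K_1\mathcal X$ that Broto and Kitchloo build from compact Lie groups, $H^*(BG)$ is Noetherian \cite[Theorem 4.8]{BrK}. So $\Mod_{C^*(BG)}$ is stratified, whether or not $BG$ is $p$-good. This recovers \cite[Theorem A]{BCHV}.
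\end{ex}

\begin{ex}
For a connected $H$-space with Noetherian mod $p$ cohomology, Theorem A is the conjunction of \cite[Theorems B and E]{BCHV}. The multiplication plays no part in the proof.
\end{ex}

\begin{rem}
When $X$ is $p$-good, Chouinard's condition implies that $\Mod_{C^*(X)}$ is costratified \cite[\S 20]{BCHS}. By Theorem A, costratification therefore holds for every connected $p$-good space with Noetherian mod $p$ cohomology.
\end{rem}

\begin{thebibliography}{BIK11a}

\bibitem[BCHS]{BCHS}
T.~Barthel, N.~Castellana, D.~Heard, and B.~Sanders, \emph{Cosupport in tensor triangular geometry}, arXiv:2303.13480.

\bibitem[BCHV]{BCHV}
T.~Barthel, N.~Castellana, D.~Heard, and G.~Valenzuela, \emph{On stratification for spaces with Noetherian mod $p$ cohomology}, arXiv:1904.12841.

\bibitem[BHSZ]{BHSZ}
T.~Barthel, D.~Heard, B.~Sanders, and C.~Zou, \emph{Homological stratification and descent}, J. Inst. Math. Jussieu \textbf{25} (2026), 1081--1125.

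\bibitem[BG]{BG}
D.~Benson and J.~Greenlees, \emph{Stratifying the derived category of cochains on $BG$ for $G$ a compact Lie group}, J. Pure Appl. Algebra \textbf{218} (2014), 642--650.

\bibitem[BIK08]{BIK08}
D.~Benson, S.~B. Iyengar, and H.~Krause, \emph{Local cohomology and support for triangulated categories}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{41} (2008), 573--619.

\bibitem[BIK11a]{BIK11a}
D.~Benson, S.~B. Iyengar, and H.~Krause, \emph{Stratifying triangulated categories}, J. Topol. \textbf{4} (2011), 641--666.

\bibitem[BIK11b]{BIK11b}
D.~Benson, S.~B. Iyengar, and H.~Krause, \emph{Stratifying modular representations of finite groups}, Ann. of Math. (2) \textbf{174} (2011), 1643--1684.

\bibitem[BIK11c]{BIK11c}
D.~Benson, S.~B. Iyengar, and H.~Krause, \emph{Localising subcategories for cochains on the classifying space of a finite group}, C. R. Math. Acad. Sci. Paris \textbf{349} (2011), 953--956.

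\bibitem[BK]{BK}
A.~K. Bousfield and D.~M. Kan, \emph{Homotopy limits, completions and localizations}, Lecture Notes in Math. 304, Springer, 1972.

\bibitem[BrK]{BrK}
C.~Broto and N.~Kitchloo, \emph{Classifying spaces of Kac--Moody groups}, Math. Z. \textbf{240} (2002), 621--649.

\bibitem[BZ]{BZ}
C.~Broto and S.~Zarati, \emph{Nil-localization of unstable algebras over the Steenrod algebra}, Math. Z. \textbf{199} (1988), 525--537.

\bibitem[CG]{CG}
N.~Castellana and J.~O. G\'omez, \emph{A derived Chouinard's theorem for infinite groups}, arXiv:2609.31030.

\bibitem[DS]{DS}
E.~Dror Farjoun and J.~Smith, \emph{A geometric interpretation of Lannes' functor $T$}, Ast\'erisque \textbf{191} (1990), 87--95.

\bibitem[Du]{Du}
J.~Duflot, \emph{Depth and equivariant cohomology}, Comment. Math. Helv. \textbf{56} (1981), 627--637.

\bibitem[DGI]{DGI}
W.~G. Dwyer, J.~P.~C. Greenlees, and S.~Iyengar, \emph{Duality in algebra and topology}, Adv. Math. \textbf{200} (2006), 357--402.

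\bibitem[DW]{DW}
W.~G. Dwyer and C.~W. Wilkerson, \emph{Smith theory and the functor $T$}, Comment. Math. Helv. \textbf{66} (1991), 1--17.

\bibitem[HLS]{HLS}
H.-W. Henn, J.~Lannes, and L.~Schwartz, \emph{Localizations of unstable $A$-modules and equivariant mod $p$ cohomology}, Math. Ann. \textbf{301} (1995), 23--68.

\bibitem[La]{La}
J.~Lannes, \emph{Sur les espaces fonctionnels dont la source est le classifiant d'un $p$-groupe ab\'elien \'el\'ementaire}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{75} (1992), 135--244.

\bibitem[LZ]{LZ}
J.~Lannes and S.~Zarati, \emph{Th\'eorie de Smith alg\'ebrique et classification des $H^*V$-$\mathcal U$-injectifs}, Bull. Soc. Math. France \textbf{123} (1995), 189--223.

\bibitem[Mo]{Mo}
F.~Morel, \emph{Ensembles simpliciaux profinis et interpr\'etation g\'eom\'etrique du foncteur $T$}, Bull. Soc. Math. France \textbf{124} (1996), 347--373.

\bibitem[Re]{Re}
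D.~L. Rector, \emph{Noetherian cohomology rings and finite loop spaces with torsion}, J. Pure Appl. Algebra \textbf{32} (1984), 191--217.

\end{thebibliography}

\end{document}
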